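\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\dc}{\widehat{d}}

\title{Individual Fairness for $k$-Clustering via Capped Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Mahabadi and Vakilian that individually fair $k$-clustering has a constant factor bicriteria approximation. Let $r(x)$ be the distance from $x$ to its $\lceil n/k\rceil$-th nearest point in an $n$-point input. For any $\alpha,p\ge1$, we find $k$ centers that serve every point $x$ within distance $4\alpha r(x)$. Their $\ell_p$ cost is at most $24p$ times that of the best $k$ centers that serve every $x$ within distance $\alpha r(x)$.

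The algorithm is single-swap local search on an objective in which the distance paid by each point is capped. The cap creates ties between centers, and breaking these ties suitably makes all swaps in the standard analysis of $k$-median respect the fairness constraints.
\end{abstract}

\section{Introduction}

A clustering of low total cost can leave some individuals very far from every center. This is a concern when the centers are schools, clinics or other shared facilities. Jung, Kannan and Lutz~\cite{JKL20} proposed a guarantee for each individual that adapts to population density. Among $n$ points, each of $k$ centers serves $n/k$ points on average, so a point $x$ may ask for a center among the $\lceil n/k\rceil$ points closest to it. The radius $r(x)$ of this neighborhood is the \emph{fair radius} of $x$. A clustering is \emph{$\alpha$-fair} if it serves every $x$ within distance $\alpha r(x)$.

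Mahabadi and Vakilian~\cite{MV20} proved that fairness and cost can be approximated simultaneously. Their algorithm returns a $7\alpha$-fair clustering whose cost exceeds that of the best $\alpha$-fair clustering by a factor of at most $84$ for $k$-median, $O(p)$ for the $\ell_p$ cost, and $O(\log n)$ for $k$-center. It is a local search that keeps a center in each of several \emph{critical balls}. The difficulty is that the swaps used in the usual analysis of local search may leave a ball empty. They overcome it by classifying balls, points and edges as safe or unsafe, building a mapping in several stages, and covering that mapping by swaps of up to four centers.

\subsection{Our Contribution}

We show that a small change to the objective removes this difficulty.

\begin{theorem}\label{thm:main}
Let $\alpha\ge1$ and $1\le p<\infty$. Given a set $P$ of $n$ points in a metric space and an integer $1\le k\le n$, a deterministic algorithm finds in time $O(k^2n^2\log n)$ a set $S\subseteq P$ of $k$ centers with
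\[
d(x,S)\le 4\alpha\, r(x)\quad\text{for all }x\in P,
\qquad\text{and}\qquad
\cost_p(S)\le 24p\cdot\opt .
\]
Here $\cost_p(S)=(\sum_{x\in P}d(x,S)^p)^{1/p}$, and $\opt$ is the least $\cost_p$ of an $\alpha$-fair $k$-clustering.
\end{theorem}

The cases $p=1$ and $p=2$ give the main theorem of~\cite{MV20} for $k$-median and $k$-means, and the general case gives their extension to $\ell_p$ costs. The constants and the running time are smaller in each case. Their $k$-center guarantee follows as well (Remark~\ref{rem:center}).

\paragraph{The idea.}
The analysis of ordinary local search in~\cite{GT08} sends each optimal center $o$ to its nearest current center. It considers closing that center only in exchange for $o$ itself. A fair optimum has a center $o$ in every critical ball. Hence, if the image of $o$ were always close to that ball, all swaps in the analysis would keep a center close to it.

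We arrange this by capping distances, so that a point of a critical ball never pays more than the radius of the ball. If the nearest center to $o$ is within the cap, then it is close to the ball. If it is not, then \emph{all} current centers are tied for nearest, and we may choose one that is close to the ball. This is Lemma~\ref{lem:mapping}, and it takes the place of the mapping and covering constructions of~\cite{MV20}. On the solutions that the search visits, the cap changes the cost by a factor of at most $3$.

\subsection{Other Related Work}

\paragraph{Other proofs.}
Chakrabarty and Negahbani~\cite{CN21} obtain cost factor $2^{1+2/p}$ and fairness factor $8$. They solve a linear program, filter and consolidate its solution, make it half-integral, and round it along a forest. Vakilian and Yal\c{c}{\i}ner~\cite{VY22} obtain cost factor $16+\eps$ (and $7.081+\eps$ for $k$-median) with fairness factor $3$, by reducing to facility location under a matroid constraint and rounding its relaxation. These cost factors are better than ours. Our proof needs no linear program or rounding.

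The closest work is that of Bateni, Cohen-Addad, Epasto and Lattanzi~\cite{BCEL24}, who give a randomized single-swap algorithm for fair $k$-means that has fairness factor $6$ and is faster than ours. (The workshop version~\cite{BCEL22} announces further local search guarantees, whose proofs we have not seen.) We share two ideas with~\cite{BCEL24}: keeping a center in an enlarged \emph{anchor zone} around each ball, and sending an optimal center to a current center in its zone. There, this center is only a $\lambda$-approximate nearest neighbor, with $\lambda=(\gamma+1)/(\gamma-1)$ for zones enlarged by a factor $\gamma$, and the error is carried through the cost analysis. In the calculation of Section~\ref{sec:analysis}, such an error can be absorbed only if $\lambda^p<3/2$, which would make the fairness factor grow with $p$. With the cap there is no error.

Ebbens et al.~\cite{EFH24} approximate both criteria within a factor of $2$ for $k$-center. Dabas, Khuller and Maiti~\cite{DKM26} study the facility location version and review further recent results.

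\paragraph{Ingredients from earlier work.}
The greedy choice of balls is due to~\cite{Ple87,CDG06,CMM10,JKL20}. Completing their centers by the farthest-point rule of~\cite{Gon85} and then running a constrained local search is the plan of~\cite{MV20}. Lemma~\ref{lem:swaps} and the summation in Lemma~\ref{lem:progress} are the analysis of Gupta and Tangwongsan~\cite{GT08}, which simplifies that of Arya et al.~\cite{AGK04}. Local search has been analyzed for $k$-median with given penalties, which act as caps~\cite{HKK12}, and with a surrogate objective~\cite{CGH22}. What we add is the choice of the cap and its use in Lemmas~\ref{lem:feasible} and~\ref{lem:mapping}. Every ingredient is proved below.

\section{Preliminaries}

Fix $P$, $k$, $\alpha$ and $p$ as in Theorem~\ref{thm:main}. We write $B(x,t)=\{y\in P: d(x,y)\le t\}$ and $d(x,S)=\min_{s\in S}d(x,s)$, with $d(x,\emptyset)=\infty$. The $k$-median cost is $\cost_1$ and the $k$-means cost is the square of $\cost_2$. The $k$-center cost is $\cost_\infty(S)=\max_{x\in P}d(x,S)$. In running times, a distance query, an arithmetic operation and a $p$-th power each count as one step.

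\begin{definition}[fair radius and $\alpha$-fair clustering]
For $x\in P$, let $r(x)=\min\{t:|B(x,t)|\ge n/k\}$ and $\rho(x)=\alpha r(x)$. A set $O\subseteq P$ of at most $k$ centers is an \emph{$\alpha$-fair $k$-clustering} if $d(x,O)\le\rho(x)$ for all $x\in P$.
\end{definition}

If there is no such set, then $\opt=\infty$. Given such a set $O$, we fix for each $x\in P$ a nearest center $o_x\in O$.

\begin{definition}[critical balls]
For a set $C\subseteq P$, the balls $B_c=B(c,\rho(c))$ with $c\in C$ are \emph{critical} if:
\begin{itemize}
\item[C-1] They are pairwise disjoint.
\item[C-2] For every $x\in P$ there is $c\in C$ with $\rho(c)\le\rho(x)$ and $d(x,c)\le2\rho(x)$.
\end{itemize}
\end{definition}

The next two definitions refer to a fixed family of critical balls.

\begin{definition}[feasible solution]
A \emph{solution} is a list $S=(s_1,\dots,s_k)$ of points of $P$, possibly with repetitions. It is \emph{feasible} if $d(c,S)\le2\rho(c)$ for all $c\in C$. For $i\in[k]$ and $z\in P$, the \emph{swap} $S[i\to z]$ is the solution obtained by replacing the $i$-th entry with $z$.
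\end{definition}

\begin{definition}[capped distance]
The \emph{cap} of a point $x$, its \emph{capped distance} to $S$, and the \emph{capped cost} of $S$ are
\[
h(x)=\min_{c\in C}\max\{d(x,c),\rho(c)\},\qquad
\dc(x,S)=\min\{d(x,S),h(x)\},\qquad
\Phi(S)=\Big(\sum_{x\in P}\dc(x,S)^p\Big)^{1/p}.
\]
\end{definition}

For a single center $s$ we write $\dc(x,s)=\min\{d(x,s),h(x)\}$. Minima and maxima of $1$-Lipschitz functions are $1$-Lipschitz, so
\begin{equation}\label{eq:lip}
\dc(x,S)\le d(x,y)+\dc(y,S)\qquad\text{for all }x,y\in P.
\end{equation}

\section{Description of the Algorithm}

Algorithm~\ref{alg} has three parts. Part~I finds at most $k$ critical balls, as we check in Lemma~\ref{lem:balls}. Part~II extends the list of their centers to a solution $S_0$, which is feasible because it contains $C$. Part~III repeatedly takes the best feasible swap. The trivial swap $S[1\to s_1]$ is always available, so $S$ remains feasible and $\Phi(S)$ never increases.

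\begin{algorithm}[ht]
\caption{Local search with capped distances}\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{I. Critical balls.} Set $C\leftarrow\emptyset$.
\FOR{$x\in P$ in non-decreasing order of $\rho(x)$}
\STATE add $x$ to $C$ if $d(x,C)>2\rho(x)$
\ENDFOR
\STATE \textbf{II. Initialization.} Let $S$ list the points of $C$.
\WHILE{$S$ has fewer than $k$ entries}
\STATE append to $S$ a point $x\in P$ that maximizes $d(x,S)$
\ENDWHILE
\STATE \textbf{III. Local search.}
\FOR{$\lceil4k\ln n\rceil$ rounds}
\STATE replace $S$ with a feasible swap $S[i\to z]$ of least capped cost $\Phi$
\ENDFOR
\RETURN the points of $S$, padded arbitrarily to $k$ distinct points
\end{algorithmic}
\end{algorithm}

\paragraph{Running time.}
The fair radii take $O(n^2)$ time by linear-time selection. Parts I and II and the values $h(x)$ also take $O(n^2)$ time. In one round of part~III, for each $i$ we compute in $O(nk)$ time the distance from every point to $S$ without its $i$-th entry. The feasibility and the capped cost of each $S[i\to z]$ then take $O(n)$ time. So a round takes $O(kn^2)$ time, and the total is $O(k^2n^2\log n)$.

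\medskip
The following lemma explains why so few rounds suffice.

\begin{lemma}[initial solution]\label{lem:init}
Every $\alpha$-fair $k$-clustering $O$ satisfies $\cost_\infty(S_0)\le2\cost_\infty(O)$. In particular, $\Phi(S_0)^p\le n\,(2\,\opt)^p$.
\end{lemma}
\begin{proof}
Write $S_0=(s_1,\dots,s_k)$ and let $s_{k+1}$ be a point farthest from $S_0$. As $|O|\le k$, there are $i<j\le k+1$ with $o_{s_i}=o_{s_j}$. Fairness of $O$ gives $o_c\in B_c$ for all $c\in C$, so these centers $o_c$ are distinct by C-1. Hence $j>|C|$, which means that $s_j$ is a point farthest from $\{s_1,\dots,s_{j-1}\}$. Therefore $\cost_\infty(S_0)\le d(s_i,s_j)\le2\cost_\infty(O)$. The second claim follows from $\Phi(S_0)^p\le n\cost_\infty(S_0)^p$ and $\cost_\infty(O)\le\cost_p(O)$.
\end{proof}

\section{Handling Fairness Constraints}

We first verify part~I. We then show that a feasible solution is approximately fair, and that its capped cost is close to its true cost.

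\begin{lemma}\label{lem:balls}
The set $C$ found by Algorithm~\ref{alg} defines critical balls, and $|C|\le k$.
\end{lemma}
\begin{proof}
If $c$ is added before $c'$, then $d(c,c')>2\rho(c')\ge\rho(c)+\rho(c')$, which gives C-1. For C-2, take $c=x$ if $x\in C$, and otherwise take an earlier point of $C$ that caused $x$ to be skipped. The balls are disjoint, and each has at least $n/k$ points because $\alpha\ge1$. So there are at most $k$ of them.
\end{proof}

\begin{lemma}\label{lem:feasible}
If $S$ is feasible, then $d(x,S)\le4\rho(x)$ for all $x\in P$, and $\cost_p(S)\le3\Phi(S)$.
\end{lemma}
\begin{proof}
For every $c\in C$ we have $d(x,S)\le d(x,c)+2\rho(c)$. Choosing $c$ as in C-2 gives $d(x,S)\le4\rho(x)$. Choosing the $c$ that attains $h(x)$ gives $d(x,S)\le3h(x)$, and thus $d(x,S)\le3\dc(x,S)$.
\end{proof}

\section{Analysis of the Local Search}\label{sec:analysis}

In the three lemmas of this section, $S$ is any feasible solution and $O$ is an $\alpha$-fair $k$-clustering with $\cost_p(O)=\opt$.

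\subsection{Construction of the Mapping and the Swaps}

We send each optimal center to a current center that is nearest in capped distance, breaking ties in favor of its critical ball.

\begin{lemma}[mapping]\label{lem:mapping}
There is a map $\eta:O\to[k]$ such that, for every $o\in O$:
\begin{itemize}
\item[D-1] $\dc(o,s_{\eta(o)})=\dc(o,S)$.
\item[D-2] If $o\in B_c$ for some $c\in C$, then $d(c,s_{\eta(o)})\le2\rho(c)$.
\end{itemize}
\end{lemma}
\begin{proof}
If $d(o,S)\le h(o)$, let $s_{\eta(o)}$ be an entry of $S$ nearest to $o$. This gives D-1. When $o\in B_c$ we have $h(o)\le\rho(c)$, so $d(c,s_{\eta(o)})\le d(c,o)+h(o)\le2\rho(c)$.

If $d(o,S)>h(o)$, then both sides of D-1 equal $h(o)$ whatever index we choose. By C-1, $o$ lies in at most one critical ball, so feasibility of $S$ provides an index that satisfies D-2.
\end{proof}

Next we choose, as in~\cite{GT08}, the entry $\pi(o)$ that each optimal center $o$ will replace.

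\begin{lemma}[swaps]\label{lem:swaps}
There is a map $\pi:O\to[k]$ such that:
\begin{itemize}
\item[E-1] $\pi(o)\ne\eta(o')$ whenever $o\ne o'$.
\item[E-2] Every index has at most two preimages under $\pi$.
\end{itemize}
\end{lemma}
\begin{proof}
If $o$ is the only preimage of $\eta(o)$, set $\pi(o)=\eta(o)$. The remaining $m$ points of $O$ have at most $m/2$ images under $\eta$, so $|\eta(O)|\le k-m/2$. Thus at least $m/2$ indices lie outside $\eta(O)$. Assign the remaining points to these indices, at most two to each.
\end{proof}

\subsection{Bounding the Cost}

\begin{lemma}\label{lem:progress}
If $\Phi(S)>8p\cdot\opt$, then some feasible swap $S'$ of $S$ has $\Phi(S')^p\le(1-\frac1{4k})\,\Phi(S)^p$.
\end{lemma}
\begin{proof}
For $o\in O$, let $S_o=S[\pi(o)\to o]$. By E-1,
\begin{equation}\label{eq:keep}
S_o\text{ contains }o'\text{ or }s_{\eta(o')},\qquad\text{for every }o'\in O.
\end{equation}
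For $c\in C$, fairness of $O$ gives $o_c\in B_c$. By D-2, both $o_c$ and $s_{\eta(o_c)}$ are then within distance $2\rho(c)$ of $c$. So every $S_o$ is feasible.

Fix $x\in P$, and put $f_x=\dc(x,S)$ and $g_x=d(x,o_x)$. For every $o\in O$,
\begin{align*}
\dc(x,S_o)&\le g_x+\dc(o_x,S_o) &&\rhd\text{ by Eq.~\eqref{eq:lip}}\\
&\le g_x+\dc(o_x,S) &&\rhd\text{ by Eq.~\eqref{eq:keep} and D-1}\\
&\le 2g_x+f_x. &&\rhd\text{ by Eq.~\eqref{eq:lip}}
\end{align*}
For $o=o_x$ we have the better bound $\dc(x,S_o)\le g_x$. Now fix an entry of $S$ nearest to $x$. By E-2, all but at most two of the other swaps keep this entry, and they satisfy $\dc(x,S_o)\le f_x$. Hence
\[
\sum_{o\in O}\big(\dc(x,S_o)^p-f_x^p\big)\le\big(g_x^p-f_x^p\big)+2\big((f_x+2g_x)^p-f_x^p\big).
\]
We sum over $x$, noting that $\|f\|_p=\Phi(S)$ and $\|g\|_p=\opt$:
\begin{align*}
\sum_{o\in O}\big(\Phi(S_o)^p-\Phi(S)^p\big)
&\le\opt^p+2\big(\Phi(S)+2\,\opt\big)^p-3\Phi(S)^p &&\rhd\text{ Minkowski's inequality}\\
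&\le\Big(\tfrac18+2\big(1+\tfrac1{4p}\big)^p-3\Big)\Phi(S)^p &&\rhd\ \opt<\Phi(S)/(8p)\\
&\le-\tfrac14\,\Phi(S)^p. &&\rhd\ \big(1+\tfrac1{4p}\big)^p\le e^{1/4}<1.3
\end{align*}
The sum on the left has at most $k$ terms, so one of them is at most $-\Phi(S)^p/(4k)$.
\end{proof}

\begin{corollary}[restatement of Theorem~\ref{thm:main}]
Algorithm~\ref{alg} runs in time $O(k^2n^2\log n)$ and returns a $4\alpha$-fair set of $k$ centers whose $\cost_p$ is at most $24p\cdot\opt$.
\end{corollary}
\begin{proof}
The running time was bounded above. The final solution $S$ is feasible, and padding it increases no distance. By Lemma~\ref{lem:feasible}, it therefore suffices to show that $\Phi(S)\le8p\cdot\opt$, and we may assume $\opt<\infty$. If this inequality holds at the start of some round, then it holds at the end, since $\Phi$ never increases. Otherwise Lemma~\ref{lem:progress} applies in every round, and Lemma~\ref{lem:init} gives
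\[
\Phi(S)^p\le\Big(1-\frac1{4k}\Big)^{4k\ln n}\Phi(S_0)^p\le\frac{\Phi(S_0)^p}{n}\le(2\,\opt)^p.\qedhere
\]
\end{proof}

\begin{remark}[fair $k$-center]\label{rem:center}
For $k$-center, part~III can be skipped. The solution $S_0$ is $2\alpha$-fair by C-2, and by Lemma~\ref{lem:init} its cost is at most twice that of any $\alpha$-fair $k$-clustering. This matches the guarantee of~\cite{EFH24} and implies that of~\cite{MV20}.
\end{remark}

\begin{remark}[fairness factor $3+\eps$]
For $\eps>0$, call $S$ feasible if $d(c,S)\le(1+\eps)\rho(c)$ for all $c\in C$, and use the cap
\[
h(x)=\min_{c\in C}\max\{d(x,c)-(1-\eps)\rho(c),\ \eps\rho(c)\}.
\]
This cap is $1$-Lipschitz and is at most $\eps\rho(c)$ on $B_c$. So the three lemmas of this section hold with $(1+\eps)\rho(c)$ in place of $2\rho(c)$. In Lemma~\ref{lem:feasible}, the bound $d(x,S)\le d(x,c)+(1+\eps)\rho(c)$ now gives $d(x,S)\le(3+\eps)\rho(x)$ and $d(x,S)\le(1+2/\eps)h(x)$. The algorithm then has fairness factor $3+\eps$ and cost factor $8p(1+2/\eps)$, with the same running time. Theorem~\ref{thm:main} is the case $\eps=1$.
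\end{remark}

\begin{thebibliography}{BCEL24}

\bibitem[AGK$^+$04]{AGK04}
V.~Arya, N.~Garg, R.~Khandekar, A.~Meyerson, K.~Munagala, and V.~Pandit.
Local search heuristics for $k$-median and facility location problems.
\emph{SIAM J. Comput.}, 33(3):544--562, 2004.

\bibitem[BCEL22]{BCEL22}
M.~Bateni, V.~Cohen-Addad, A.~Epasto, and S.~Lattanzi.
Scalable and improved algorithms for individually fair clustering.
In \emph{NeurIPS Workshop on Trustworthy and Socially Responsible Machine Learning}, 2022.

\bibitem[BCEL24]{BCEL24}
M.~Bateni, V.~Cohen-Addad, A.~Epasto, and S.~Lattanzi.
A scalable algorithm for individually fair $k$-means clustering.
In \emph{AISTATS}, pages 3151--3159, 2024. arXiv:2402.06730.

\bibitem[CDG06]{CDG06}
T.-H.~H. Chan, M.~Dinitz, and A.~Gupta.
Spanners with slack. In \emph{ESA}, 2006.

\bibitem[CGH$^+$22]{CGH22}
V.~Cohen-Addad, A.~Gupta, L.~Hu, H.~Oh, and D.~Saulpic.
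An improved local search algorithm for $k$-median. In \emph{SODA}, 2022.

\bibitem[CMM10]{CMM10}
M.~Charikar, K.~Makarychev, and Y.~Makarychev.
Local global tradeoffs in metric embeddings.
\emph{SIAM J. Comput.}, 39(6), 2010.

\bibitem[CN21]{CN21}
D.~Chakrabarty and M.~Negahbani.
Better algorithms for individually fair $k$-clustering.
In \emph{NeurIPS}, 2021. arXiv:2106.12150.

\bibitem[DKM26]{DKM26}
R.~Dabas, S.~Khuller, and M.~Maiti.
Individually fair facility location. arXiv:2611.16138, 2026.

\bibitem[EFH$^+$24]{EFH24}
M.~Ebbens, N.~Funk, J.~H\"ockendorff, C.~Sohler, and V.~Weil.
A subquadratic time approximation algorithm for individually fair $k$-center.
arXiv:2412.04943, 2024.

\bibitem[Gon85]{Gon85}
T.~F. Gonzalez.
Clustering to minimize the maximum intercluster distance.
\emph{Theoret. Comput. Sci.}, 38:293--306, 1985.

\bibitem[GT08]{GT08}
A.~Gupta and K.~Tangwongsan.
Simpler analyses of local search algorithms for facility location.
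arXiv:0809.2554, 2008.

\bibitem[HKK12]{HKK12}
M.~Hajiaghayi, R.~Khandekar, and G.~Kortsarz.
Local search algorithms for the red-blue median problem.
\emph{Algorithmica}, 63:795--814, 2012.

\bibitem[JKL20]{JKL20}
C.~Jung, S.~Kannan, and N.~Lutz.
Service in your neighborhood: Fairness in center location.
In \emph{FORC}, 2020.

\bibitem[MV20]{MV20}
S.~Mahabadi and A.~Vakilian.
Individual fairness for $k$-clustering.
In \emph{ICML}, 2020. arXiv:2002.06742.

\bibitem[Ple87]{Ple87}
J.~Plesn\'{\i}k.
A heuristic for the $p$-center problem in graphs.
\emph{Discrete Appl. Math.}, 17(3):263--268, 1987.

\bibitem[VY22]{VY22}
A.~Vakilian and M.~Yal\c{c}{\i}ner.
Improved approximation algorithms for individually fair clustering.
In \emph{AISTATS}, 2022. arXiv:2106.14043.

\end{thebibliography}
\end{document}
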